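\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\usepackage[margin=1.3in]{geometry}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\dist}{dist}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Isomorphisms between Teichm\"uller modular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

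\begin{abstract}
We prove that an infinite-type Riemann surface whose injectivity radius is bounded above is determined, up to quasiconformal equivalence, by its Teichm\"uller modular group, and even by any finite-index subgroup of it. We describe all isomorphisms between such groups and compute their automorphism groups. For an arbitrary infinite-type surface of the first kind, isomorphisms are still induced by homeomorphisms, but continuum many inequivalent surfaces can share one modular group.
\end{abstract}

\maketitle

\section{Introduction}

Every Riemann surface below is connected and hyperbolic, and we give it the complete metric coming from its uniformization $X=\HH^2/\Gamma$. It has \emph{infinite type} if $\Gamma$ is not finitely generated, and it is of the \emph{first kind} if the limit set of $\Gamma$ is the whole circle. We allow quasiconformal maps to reverse orientation. The quasiconformal self-maps of $X$, up to homotopy relative to the ideal boundary, form a group $\Mod^\pm(X)$. Its orientation-preserving subgroup is the \emph{Teichm\"uller modular group} $\Mod(X)$. When $X$ is of the first kind, these are subgroups of the group $\Map(X)$ of isotopy classes of all homeomorphisms.

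If $X$ has finite area, then $\Mod^\pm(X)=\Map(X)$. Work of Ivanov \cite{Iv88,Iv97} and McCarthy \cite{McC} then shows, with a few exceptions of low complexity, that $\Aut(\Mod(X))=\Mod^\pm(X)$, and it is well known that the group determines the topology of $X$. Homeomorphic surfaces of finite area are quasiconformally equivalent, so the group also determines the Teichm\"uller space.

For surfaces of infinite type these statements split into a topological problem and an analytic one. Bavard, Dowdall and Rafi \cite{BDR} solved the topological problem: isomorphisms between the groups $\Map(S)$ come from homeomorphisms. We take up the analytic one. A single topological surface now supports uncountably many quasiconformal classes, each with its own Teichm\"uller space and its own modular group, which has infinite index in $\Map(S)$. Does the abstract group $\Mod(X)$ remember the quasiconformal class of $X$, and what are its automorphisms? We answer both questions for all surfaces with \emph{bounded injectivity radius}, by which we mean an upper bound only. Cusps and arbitrarily short geodesics are allowed. Such surfaces are of the first kind. They include all surfaces with a pants decomposition of bounded length, and all regular covers of closed surfaces other than $\HH^2$.

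\begin{theorem}\label{thm:main}
Let $X$ be an infinite-type Riemann surface with bounded injectivity radius, and let $Y$ be any Riemann surface. Suppose that $\Phi\colon G\to H$ is an isomorphism between finite-index subgroups of $\Mod(X)$ and $\Mod(Y)$. Then for each $\varepsilon>0$ there are a quasiconformal homeomorphism $q\colon X\to Y$ and a possibly infinite multitwist $\tau$ about geodesics of $X$ shorter than $\varepsilon$ such that
\[\Phi(f)=(q\tau)\,f\,(q\tau)^{-1}\qquad\text{for all }f\in G.\]
In particular, $\Mod(X)$ and $\Mod(Y)$ are abstractly commensurable if and only if $X$ and $Y$ are quasiconformally equivalent.
\end{theorem}

By Markovic's extension of Royden's theorem \cite{Mar}, the modular group is the full group of biholomorphisms of an infinite-dimensional Teichm\"uller space. So among such spaces, the Teichm\"uller space of $X$ is characterized up to complex conjugation by the isomorphism type of its automorphism group. The closest earlier result is due to Basmajian and Chandran \cite{BC}, who proved that a modular group is never isomorphic to the full mapping class group of an infinite-type surface. We know of no earlier result that recovers the quasiconformal class of an infinite-type surface from its modular group.

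Write $\Comm(G)$ for the abstract commensurator of $G$. It consists of the isomorphisms between finite-index subgroups of $G$, with two of them identified when they coincide on a smaller finite-index subgroup. Theorem~\ref{thm:main} gives an analogue of Ivanov's theorem, in which the only possible defect comes from short geodesics.

\begin{corollary}\label{cor:main}
Let $X$ be an infinite-type Riemann surface with bounded injectivity radius.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item If the lengths of the closed geodesics of $X$ have a positive lower bound, then conjugation gives isomorphisms $\Mod^\pm(X)\cong\Aut(\Mod(X))\cong\Comm(\Mod(X))$.
\item In general, $\Out(\Mod(X))$ has an abelian subgroup of index at most two, computed in Proposition~\ref{prop:out}.
\item Suppose that $X$ and $Y$ are regular covers of closed surfaces. If $\Mod(X)$ and $\Mod(Y)$ are commensurable, then the two deck groups are quasi-isometric.
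\item The surface underlying $X$ carries continuum many complex structures with bounded injectivity radius whose modular groups are pairwise incommensurable and have uncountable outer automorphism groups.
\end{enumerate}
\end{corollary}

For instance, the $\Z^n$--covers of closed surfaces with $n\ge2$ are all homeomorphic, yet their modular groups determine $n$. Without the bound on the injectivity radius, the topological half of Theorem~\ref{thm:main} survives and the analytic half can fail.

\begin{theorem}\label{thm:general}
\leavevmode
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item Let $X$ be of infinite type and of the first kind, and let $Y$ be any Riemann surface. Every isomorphism between finite-index subgroups of $\Mod(X)$ and $\Mod(Y)$ is induced by a homeomorphism $X\to Y$.
\item The sphere minus a Cantor set carries continuum many complex structures of the first kind, no two quasiconformally equivalent, whose modular groups all equal the group of compactly supported mapping classes.
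\end{enumerate}
\end{theorem}

Part (b) adapts Matsuzaki's construction of a countable modular group \cite{Mat05}; see also \cite{Nin}. We do not determine which individual surfaces of unbounded injectivity radius are rigid.

The proof of Theorem~\ref{thm:main} has an algebraic and a geometric ingredient. The algebraic one follows \cite{BDR}: recognize the finitely supported elements, use them to recognize curves, and apply the rigidity of the curve complex. This plan has been carried out for other subgroups of $\Map(S)$, such as Torelli groups \cite{AGK} and surface Houghton groups \cite{ADL}. In \cite{BDR}, finite support is detected by conjugating with infinite products of twists. A modular group need not contain any such product, so in \S\ref{sec:alg} we use a different argument that needs only single twists. The infinite products then return in another role. Which of them lie in $\Mod(X)$ depends on the lengths of the twisting curves, and so \emph{the group measures length} (Proposition~\ref{prop:lengths}).

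The geometric ingredient converts this information into a quasiconformal map. Say that two structures $X,Y$ on a surface $S$ have \emph{comparable short curves} if for each $L$ there is $C$ such that
\[C^{-1}\le \ell_Y(\alpha)/\ell_X(\alpha)\le C\qquad\text{for every curve $\alpha$ with }\min\{\ell_X(\alpha),\ell_Y(\alpha)\}\le L.\]

\begin{theorem}\label{thm:qc}
Let $X$ and $Y$ be structures of the first kind on an infinite-type surface $S$, with comparable short curves. Suppose that $X$ has bounded injectivity radius. Then for each $\varepsilon>0$ there are a quasiconformal map $q\colon X\to Y$ and a multitwist $\tau$ about curves of $X$--length less than $\varepsilon$ such that $q\tau$ is isotopic to the identity of $S$.
\end{theorem}

Lengths and dilatations have been compared by Shiga \cite{Shi} and by Alessandrini, Liu, Papadopoulos, Su and Sun \cite{ALPSS} using bounded pants decompositions, which need not exist here \cite{BPV}. We use right-angled hexagons instead, an idea that Kinjo \cite{Ki14,Ki18} applied to surfaces of bounded geometry. Our hexagons come from a spine in the manner of Bowditch and Epstein \cite{BE}.

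\section{Preliminaries}\label{sec:prelim}

Let $S$ be a connected oriented surface of infinite type without boundary, and let $\Map^+(S)\le\Map(S)$ be the orientation-preserving subgroup. A \emph{curve} is the isotopy class of a simple closed curve that bounds neither a disk nor a once-punctured disk. We write $i(\alpha,\beta)$ for the intersection number and $T_\alpha$ for the Dehn twist. Recall from \cite[Chapter 3]{FM} that $fT_\alpha f^{-1}=T_{f\alpha}^{\pm1}$ and that
\begin{equation}\label{eq:int}
i(T_\alpha^n\beta,\beta)=|n|\,i(\alpha,\beta)^2 .
\end{equation}
For $n\neq0$, a mapping class that commutes with $T_\alpha^n$ fixes $\alpha$, and the converse holds in $\Map^+(S)$. A \emph{multitwist} is a product $\prod_iT_{\gamma_i}^{t_i}$ over a locally finite family of distinct disjoint curves.

\begin{theorem}[\cite{HMV1}]\label{thm:alex}
The action of $\Map(S)$ on the set of curves is faithful.
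\end{theorem}

\begin{theorem}[\cite{BDR,HMV2}]\label{thm:cc}
Let $S_1,S_2$ have infinite type. A bijection between their sets of curves that preserves disjointness in both directions is induced by a homeomorphism $S_1\to S_2$.
\end{theorem}

As in \cite{BDR}, a mapping class has \emph{finite support} if it fixes all curves disjoint from some finite-type subsurface. Such classes form a normal subgroup. Call a curve \emph{$f$--periodic} if its $\langle f\rangle$--orbit is finite, and let $\partial f$ be the set of $f$--periodic curves that cross no $f$--periodic curve. Then $\partial(f^m)=\partial f$ for $m\ne0$, and $\partial(gfg^{-1})=g(\partial f)$.

\begin{lemma}[{\cite[\S2]{BDR}}]\label{lem:crs}
For every finitely supported $f\neq1$, the set $\partial f$ is finite and nonempty.
\end{lemma}

By a \emph{structure} on $S$ we mean a complete hyperbolic metric. If $X$ is a structure of the first kind, then every isolated planar end is a cusp, and each curve $\alpha$ has a geodesic representative, of length $\ell_X(\alpha)$. A loop around a cusp is given length $0$. Only finitely many geodesics of length at most $L$ meet a given compact set. A $K$--quasiconformal map changes lengths of curves by a factor of at most $K$ (Wolpert's inequality).

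Put $w(\ell)=\arcsinh(1/\sinh(\ell/2))$, a decreasing function. The \emph{standard collar} of a simple closed geodesic of length $\ell$ is its open $w(\ell)$--neighborhood. The standard collar of a cusp is bounded by a horocycle of length $2$. The collar lemma says that the standard collars of the cusps and of any family of disjoint simple closed geodesics are embedded and disjoint \cite[Chapter 4]{Bus}, \cite[\S3.8]{Hub}. For $r<w(\ell)$, the $r$--neighborhood of the geodesic is conformally a flat cylinder
\begin{equation}\label{eq:cyl}
\R/\Z\times[0,m],\qquad m=2\arctan(\sinh r)/\ell ,
\end{equation}
whose boundary circles are parametrized proportionally to hyperbolic length.

The next lemma is a qualitative form of estimates of Matsuzaki \cite{Mat03}. Everything that we learn about lengths comes from it, so we include a proof.

\begin{lemma}\label{lem:twist}
Let $X$ be of the first kind. A multitwist $\tau=\prod_iT_{\gamma_i}^{t_i}$ lies in $\Mod(X)$ if and only if $\sup_i|t_i|\,\ell_X(\gamma_i)<\infty$.
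\end{lemma}

\begin{proof}
Suppose that the supremum is finite, and discard the curves with $t_i=0$. The remaining lengths $\ell_i$ are bounded, so the $w(\ell_i)/2$--neighborhoods are disjoint cylinders \eqref{eq:cyl} of heights $m_i\ge c/\ell_i$, for some $c>0$. The shears $(x,y)\mapsto(x+t_iy/m_i,y)$ have bounded slopes. Together they give a quasiconformal representative of $\tau$.

Conversely, suppose that $\tau$ has a $K$--quasiconformal representative. Realize $\tau$ by a map supported in disjoint annuli. Fix $i$ and write $t=t_i$ and $\ell=\ell_X(\gamma_i)$. In the upper half-plane, choose a lift of the $i$th annulus whose stabilizer is generated by $g(z)=e^\ell z$. It borders two components $U_-,U_+$ of the preimage of the complement of the annuli. Their stabilizers $\Gamma_\pm$ are nonelementary and contain $g$. Let $E_\pm$ be the set of fixed points, other than $0$ and $\infty$, of hyperbolic elements of $\Gamma_\pm$. These sets are nonempty and $g$--invariant, and we may assume that $E_-\subset(-\infty,0)$ and $E_+\subset(0,\infty)$.

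The lift of $\tau$ that is the identity on $U_-$ agrees with $g^{s}$ on $U_+$, where $s=\pm t$. The corresponding lift of the quasiconformal representative induces the same automorphism of the deck group. Hence its boundary map $\varphi$ fixes $0$, $\infty$ and each point of $E_-$, and multiplies each point of $E_+$ by $e^{s\ell}$. Take $-x\in E_-$. Since $E_+$ meets both $[e^{-\ell}x,x]$ and $[x,e^\ell x]$, we get
\[e^{(s-1)\ell}\le \varphi(x)/|\varphi(-x)|\le e^{(s+1)\ell}.\]
By quasisymmetry the middle term lies in $[\lambda^{-1},\lambda]$, where $\lambda$ depends only on $K$. Thus $(|t|-1)\ell\le\log\lambda$. The same argument for $\tau^2$ bounds $(2|t|-1)\ell$, and hence $|t|\ell$, independently of $i$.
\end{proof}

\section{Quasiconformal maps from short curves}\label{sec:qc}

This section contains the proof of Theorem~\ref{thm:qc}. Fix $L>0$ and put $\eta=w(L)/2$ and $B=L\coth(L/2)$. Let $Z$ be a structure of the first kind on $S$, and let $\mu$ be a family of disjoint curves of $Z$--length at most $L$. The \emph{thin pieces} are the closed $(w(\ell_Z(\gamma))-\eta)$--neighborhoods $N_Z(\gamma)$ of the geodesics $\gamma\in\mu$, together with the closed cusp neighborhoods bounded by horocycles of length $2e^{-\eta}$. Their lifts to $\HH^2$ are convex sets at mutual distance at least $2\eta$. Let $W_Z$ be the complement of the interiors of the thin pieces. Its boundary circles have length at most $B$, and none of its components is a disk or an annulus.

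A \emph{hexagon system} is a locally finite family $\A$ of disjoint compact properly embedded arcs that cuts $W_Z$ into hexagons, whose sides lie alternately in $\A$ and in $\partial W_Z$. Up to isotopy this notion depends on $\mu$ but not on $Z$.

\begin{lemma}\label{lem:spine}
Suppose that the injectivity radius of $X$ is at most $R$, that $\mu$ is a maximal family of disjoint curves of $X$--length at most $2R$, and that $L\ge2R$. Then $W_X$ has a hexagon system whose arcs have uniformly bounded length.
\end{lemma}

\begin{proof}
We first show that all points $x\in W_X$ are within a uniform distance $D_0$ of $\partial W_X$. A shortest noncontractible loop at $x$ is simple and has length at most $2R$. Suppose that it is homotopic to a geodesic $\beta$ of length $\ell$, and let $d$ be the distance between the corresponding lifts of $x$ and $\beta$. Then $\cosh d\,\sinh(\ell/2)\le\sinh R$, which gives $d\le w(\ell)+\log\sinh R$. So $x$ is boundedly close to the standard collar of $\beta$. The same holds for the standard collar of a cusp if the loop encircles that cusp. This is enough unless the loop is homotopic to a geodesic $\beta\notin\mu$. In that case $\beta$ crosses some $\gamma\in\mu$ by maximality, so $\ell\ge2w(2R)$. Then $d$ is bounded, and $\dist(x,\gamma)\le d+R$.

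Let $\Sigma\subset W_X$ be the set of points with at least two shortest paths to $\partial W_X$. In $\HH^2$, the distance to $\partial W_X$ is locally the minimum of finitely many smooth functions, namely the distances to lifts of thin pieces. Functions that attain the minimum at the same point have distinct unit gradients there. Hence $\Sigma$ is a locally finite graph, whose vertices are the points with $k\ge3$ shortest paths and have valence $k$. The shortest paths identify $W_X\setminus\Sigma$ with $\partial W_X\times[0,1)$. The part belonging to one boundary circle has compact closure by the first paragraph, so every edge of $\Sigma$ has compact closure. No component of $\Sigma$ is a circle without vertices, because no component of $W_X$ is an annulus.

Choose an interior point on each edge, and take the arc formed by its two shortest paths. These arcs are disjoint and cut $W_X$ into polygons, with one $2k$--gon around each vertex of valence $k$. Subdivide that polygon into hexagons by $k-3$ disjoint arcs, each running close to two of the shortest paths from the vertex. All the arcs can be given length at most $2D_0+1$.
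\end{proof}

A hexagon system can be straightened in any $Z$ as above. A lifted arc joins two lifts of thin pieces, and we replace it by the common perpendicular of their core geodesics, with the cusp point playing the role of the core of a horoball. Each hexagon becomes a right-angled hexagon, in which a side on a cusp degenerates to an ideal vertex. Adjacent hexagons lie on opposite sides of the geodesic along which they meet, and they are arranged in the pattern of a tree. So they have disjoint interiors and convex union. This union is invariant under the deck group, and since $Z$ is of the first kind, it is all of $\HH^2$. The \emph{truncated length} of a straightened arc is the distance between the two lifted thin pieces that it joins.

For $a\in\A$, let $Q_a$ be a regular neighborhood in $W_Z$ of the union of $a$ and the boundary circles that it meets. This is a $\pi_1$--injective pair of pants.

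\begin{lemma}\label{lem:arcs}
If the three boundary curves of $Q_a$ have $Z$--length at most $L_1$, then the truncated length of $a$ is bounded in terms of $L$ and $L_1$.
\end{lemma}

\begin{proof}
We compute in the geodesic pair of pants with fundamental group $\pi_1(Q_a)$, using the formulas of \cite[Chapter 2]{Bus}. Let $k=\cosh(L_1/2)$, and let $|a|$ be the length of the common perpendicular. If $a$ joins two different cuffs of lengths $\ell,\ell'$, and the third cuff has length $\ell''$, then
\[\cosh|a|=\frac{\cosh(\ell''/2)+\cosh(\ell/2)\cosh(\ell'/2)}{\sinh(\ell/2)\sinh(\ell'/2)}\le2k^2\sinh w(\ell)\sinh w(\ell').\]
So $|a|-w(\ell)-w(\ell')\le2\log k$. If $a$ joins a cuff of length $\ell$ to itself, then $a$ and the seams cut the pants into four right-angled pentagons. One of these has a side of length at least $\ell/4$ on that cuff, and the pentagon formula gives
\[\sinh(|a|/2)\le k/\sinh(\ell/4)\le2k^2\sinh w(\ell).\]
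So $|a|-2w(\ell)\le2\log(2k^2)$. In both cases we have bounded the distance between the standard collars. The bounds persist when cuffs degenerate to cusps, and passing to the thin pieces adds $2\eta$.
\end{proof}

\begin{lemma}\label{lem:hex}
Suppose that all arcs of $\A$ have truncated length at most $D$. Then the straightened arcs cut $W_Z$ into hexagons. Each of these is the image of a fixed regular Euclidean hexagon under a homeomorphism that has constant speed on each side and is bi-Lipschitz, with constant depending only on $L$ and $D$.
\end{lemma}

\begin{proof}
Let $H\subset\HH^2$ be one of the right-angled hexagons. Denote its sides or ideal vertices on the thin pieces by $b_1,b_2,b_3$, and let $N_j$ be the lifted thin piece at $b_j$. Let $a_j$ be the side opposite $b_j$. Let $\beta\le B$ be the length of the arc of $\partial N_1$ between $a_2$ and $a_3$. We claim that
\begin{equation}\label{eq:far}
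\dist(a_1,N_1)\ge\max\{\eta,\ \log(c/\beta)\},\qquad\text{where } c=L/\sinh(L/2).
\end{equation}

Suppose first that $N_1$ is the $r$--neighborhood of a lift of a geodesic of length $\ell$, so that $r=w(\ell)-\eta$. Place $b_1$ on the imaginary axis from $i$ to $e^bi$, where $b\le\ell$, with $H$ on its right. The geodesic containing $a_1$ misses the axis and lies between the circles $|z|=1$ and $|z|=e^b$. Its endpoints are therefore in $[1,e^b]$, and its distance from the axis is at least $w(b)$. Now $w(b)-r\ge\eta$. Since $\beta=b\cosh r$, we also have
\[w(b)-r\ge\log\frac{2}{\sinh(b/2)}-\log(2\cosh r)=\log\frac{b}{\beta\sinh(b/2)}\ge\log\frac c\beta .\]
Suppose next that $N_1$ is a horoball. Normalize it to be $\{\operatorname{Im}z\ge e^\eta\}$, with stabilizer generated by $z\mapsto z+2$. Then $a_2$ and $a_3$ lie on vertical lines at Euclidean distance $b\le2$, and $\beta=be^{-\eta}$. The side $a_1$ has height at most $b/2$, so $\dist(a_1,N_1)\ge\eta+\log(2/b)=\log(2/\beta)$. As $c\le2$, this proves \eqref{eq:far}.

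It follows that $H\cap N_1$ is the whole part of $N_1$ between $a_2$ and $a_3$ on the side of $H$. Such parts cover the lifted thin pieces. Removing the interiors of $N_1,N_2,N_3$ from each $H$ thus leaves hexagons $H'$ that tile the preimage of $W_Z$. The straight sides of $H'$ have lengths in $[2\eta,D]$, and the perimeter of $H'$ is at most $P=3(B+D)$. By \eqref{eq:far}, the curved sides have lengths in $[ce^{-P},B]$.

We now check that distances along $\partial H'$ are comparable to distances in $\HH^2$. We use two facts: an arc of $\partial N_j$ with chord $d$ has length at most $2\sinh(d/2)$, and the nearest-point projection to $N_j$ is $1$--Lipschitz. The first fact deals with two points on a single side. Nonadjacent sides are a definite distance apart. Indeed, two curved sides are $2\eta$ apart, opposite sides are $\eta$ apart by \eqref{eq:far}, and two straight sides project to the two endpoints of the curved side between them. Finally, let $x$ lie on a straight side and $y$ on an adjacent curved side, with common vertex $v$. Then $x$ projects to $v$, so both $d(x,v)$ and $d(v,y)$ are at most $d(x,y)$.

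The parametrization of $\partial H'$ by the boundary of the regular hexagon, with constant speed on each side, is therefore uniformly bi-Lipschitz. Since $H'$ has bounded diameter, this remains true for the Euclidean metric of a disk model centered at a vertex. By Tukia's theorem \cite{Tuk}, an $M$--bi-Lipschitz embedding of the circle in $\R^2$ extends to a homeomorphism of $\R^2$ whose bi-Lipschitz constant depends only on $M$. This gives the required map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qc}]
In this proof, ``bounded'' means bounded in terms of $X$, $Y$ and $\varepsilon$. Choose $R$ and $\mu$ as in Lemma~\ref{lem:spine}. The curves of $\mu$ have bounded $Y$--length, so we can fix $L\ge2R$ bounding their lengths in both structures. Let $\A$ be the hexagon system given by Lemma~\ref{lem:spine}. The boundary curves of the pants $Q_a$ have bounded $X$--length. Each is either a curve or a loop around a cusp, so they also have bounded $Y$--length. Lemmas~\ref{lem:arcs} and~\ref{lem:hex} therefore apply to both $X$ and $Y$. They give uniformly bi-Lipschitz maps between corresponding hexagons. These maps have constant speed on the sides, so they fit together into a homeomorphism $q\colon W_X\to W_Y$.

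We extend $q$ over the thin pieces. For $\gamma\in\mu$, write $N_X(\gamma)$ and $N_Y(\gamma)$ as cylinders \eqref{eq:cyl} of heights $m_X$ and $m_Y$. Their hyperbolic half-widths are at least $\eta$, so these heights are comparable to $1/\ell_X(\gamma)$ and $1/\ell_Y(\gamma)$. Hence they are bounded below and comparable to each other. The two boundary maps lift to increasing, uniformly bi-Lipschitz maps $u_0,u_1\colon\R\to\R$ that commute with $x\mapsto x+1$. We choose the lifts so that $|u_j(x)-x|\le2$. Then
\[(x,y)\longmapsto\Big(\big(1-\tfrac y{m_X}\big)u_0(x)+\tfrac y{m_X}u_1(x),\ \tfrac{m_Y}{m_X}\,y\Big)\]
is a uniformly bi-Lipschitz extension between the flat cylinders. On a cusp $\R/\Z\times[0,\infty)$ we extend by $(x,y)\mapsto(u_0(x),y)$. The result is a $K$--quasiconformal homeomorphism $q\colon X\to Y$ for some $K$. It preserves the isotopy class of each arc of $\A$ and each hexagon, so it is isotopic to the identity on each component of the complement of $\mu$. Thus $q$ is isotopic to a multitwist $\sigma=\prod_{\gamma\in\mu}T_\gamma^{t(\gamma)}$.

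It remains to bound $t(\gamma)$ when $\ell_X(\gamma)\ge\varepsilon$. We first find a curve $\beta$ of bounded $X$--length that crosses $\gamma$ and no other curve of $\mu$. Let $c^+,c^-$ be the boundary circles of $N_X(\gamma)$. Choose arcs $a^\pm\in\A$ with an endpoint on $c^\pm$, and let $\Lambda^\pm$ be the union of $a^\pm$ with the circles of $\partial W_X$ that it meets. These graphs have bounded length, and $N_X(\gamma)$ has bounded width. If $\Lambda^+$ meets $\Lambda^-$, their union contains a simple path from $c^+$ to $c^-$. Closing it up across $N_X(\gamma)$ gives a curve $\beta$ with $i(\beta,\gamma)=1$. Otherwise, disjoint neighborhoods of $\Lambda^+$ and $\Lambda^-$ in $W_X$ contain essential simple arcs of bounded length, one with both ends on $c^+$ and one with both ends on $c^-$. Joining them across $N_X(\gamma)$ gives a curve $\beta$ with $i(\beta,\gamma)=2$.

By hypothesis $\ell_Y(\beta)$ is bounded. So the curve $q^{-1}\beta=T_\gamma^{-t(\gamma)}\beta$ has bounded $X$--length, at most $K\ell_Y(\beta)$. By \eqref{eq:int} and the collar lemma,
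\[|t(\gamma)|\le i(q^{-1}\beta,\beta)\le\frac{\ell_X(q^{-1}\beta)}{2w(\ell_X(\beta))},\]
which is bounded. Write $\sigma=\sigma_1\sigma_2$, where $\sigma_1$ collects the twists about curves of $X$--length less than $\varepsilon$. By Lemma~\ref{lem:twist}, $\sigma_2$ is represented by a quasiconformal map $q_2\colon X\to X$. The map $qq_2^{-1}$ and the multitwist $\tau=\sigma_1^{-1}$ satisfy the conclusion.
\end{proof}

\section{Algebraic characterization of curves}\label{sec:alg}

Call a subgroup of $\Map^+(S)$ \emph{ample} if it contains a nontrivial power of every Dehn twist. By Theorem~\ref{thm:alex}, an ample subgroup has trivial centralizer in $\Map(S)$. Our aim in this section is the following statement, which makes no assumption of closedness, normality or cardinality.

\begin{theorem}\label{thm:ample}
Let $S_1,S_2$ have infinite type, and let $G_j\le\Map^+(S_j)$ be ample. Every isomorphism $\Phi\colon G_1\to G_2$ is induced by a homeomorphism $S_1\to S_2$.
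\end{theorem}

Let $\F_j$ be the group of finitely supported elements of $G_j$. We do not characterize $\F_j$ directly. Instead we work with the normal subgroups
\[N_1=\F_1\cap\Phi^{-1}(\F_2)\qquad\text{and}\qquad N_2=\Phi(N_1)=\Phi(\F_1)\cap\F_2 .\]
The proof of the next proposition begins with a familiar commutator trick; compare \cite{LL}.

\begin{proposition}\label{prop:ample}
The groups $N_1$ and $N_2$ are ample.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $N_1$. We first show that it is nontrivial. Take $f\in\F_1$ with $f\ne1$. Then $\Phi(f)$ moves some curve of $S_2$, so it does not commute with a power $s\in G_2$ of the twist about that curve. The commutator $[\Phi(f),s]$ lies in both of the normal subgroups $\Phi(\F_1)$ and $\F_2$.

Now fix $a\in N_1\setminus\{1\}$ and, using Lemma~\ref{lem:crs}, a curve $\beta\in\partial a$. Let $T_\alpha^n\in G_1$ with $n\ne0$. We must show that $\Phi(T_\alpha^n)$ has finite support. Choose a connected finite-type subsurface $Z\subset S_1$, bounded by curves and with Euler characteristic at most $-3$, in which $\alpha$ and $\beta$ are nonperipheral. If two curves $c,d$ fill $Z$, then for suitable $k>0$ the element $\psi=T_c^kT_d^{-k}$ belongs to $G_1$ and is pseudo-Anosov on $Z$ \cite[\S14.1]{FM}. For large $m$, the curves $\beta$ and $\beta'=\psi^m\beta$ fill $Z$, because $\psi$ acts loxodromically on the curve complex of $Z$ \cite{MM}. Put $a'=\psi^ma\psi^{-m}\in N_1$, so that $\beta'\in\partial a'$.

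Suppose that $u\in G_1$ commutes with $a$ and $a'$. Then $u$ permutes the finite sets $\partial a$ and $\partial a'$, so a power of $u$ fixes $\beta$ and $\beta'$. That power preserves $Z$, and permutes the finitely many curves of $Z$ that have the same intersection numbers with $\beta$ and $\beta'$ as $\alpha$ does. Hence some positive power of $u$ fixes $\alpha$, and so commutes with $T_\alpha^n$.

Since $\Phi(a),\Phi(a')\in\F_2$, there is a finite-type subsurface $Z_2\subset S_2$ such that both elements fix every curve $\delta$ disjoint from $Z_2$. For such a curve, choose $p\neq0$ with $T_\delta^p\in G_2$, and apply the previous paragraph to $u=\Phi^{-1}(T_\delta^p)$. We find that $\Phi(T_\alpha^n)$ commutes with a nontrivial power of $T_\delta$, and therefore fixes $\delta$. Thus $\Phi(T_\alpha^n)$ has finite support.
\end{proof}

\begin{definition}
Let $N\le\Map^+(S)$ be an ample group of finitely supported elements. For $f\in N\setminus\{1\}$ and a curve $\alpha$, set
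\[V(f)=\{g\in N\mid g^mf^m=f^mg^m\text{ for some }m\ge1\},\qquad P_\alpha=\{g\in N\mid\alpha\text{ is $g$--periodic}\}.\]
\end{definition}

The sets $V(f)$ depend only on the abstract group $N$. As in \cite[\S4]{BDR}, curves are picked out by a maximality condition.

\begin{lemma}\label{lem:max}
The map $\alpha\mapsto P_\alpha$ is a bijection from the set of curves to the set of maximal members of $\{V(f)\}_{f\in N\setminus\{1\}}$. If $T_\alpha^n\in N$ with $n\ne0$, then $V(T_\alpha^n)=P_\alpha$. If $V(f)=P_\alpha$, then $\partial f=\{\alpha\}$.
\end{lemma}

\begin{proof}
The equality $V(T_\alpha^n)=P_\alpha$ holds because an element of $N$ commutes with a nontrivial power of $T_\alpha$ exactly when it fixes $\alpha$. If $g^m$ commutes with $f^m$, then it permutes the finite set $\partial(f^m)=\partial f$. So $V(f)\subset P_\beta$ for every $\beta$ in the nonempty set $\partial f$.

Next, $P_\alpha\subset P_\beta$ forces $\alpha=\beta$. Indeed, if $\alpha\ne\beta$, there is a curve $\delta$ with $i(\delta,\alpha)=0$ and $i(\delta,\beta)>0$. One can take $\delta=\alpha$ when $\alpha$ crosses $\beta$, and otherwise a curve crossing $\beta$ in the complement of $\alpha$. By \eqref{eq:int}, a nontrivial power of $T_\delta$ lies in $P_\alpha\setminus P_\beta$. All the assertions follow from these three observations.
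\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}]
By Proposition~\ref{prop:ample}, Lemma~\ref{lem:max} applies to $N_1$ and $N_2$. So there is a bijection $\varphi$ from the curves of $S_1$ to the curves of $S_2$ with $\Phi(P_\alpha)=P_{\varphi(\alpha)}$. Since $gP_\alpha g^{-1}=P_{g\alpha}$, we have
\begin{equation}\label{eq:equiv}
\varphi(g\alpha)=\Phi(g)\,\varphi(\alpha)\qquad\text{for all }g\in G_1 .
\end{equation}
Let $\alpha$ and $\beta$ be disjoint, choose $n\neq0$ with $T_\beta^n\in N_1$, and put $f=\Phi(T_\beta^n)$. Then $V(f)=P_{\varphi(\beta)}$, so $\partial f=\{\varphi(\beta)\}$. By \eqref{eq:equiv}, $f$ fixes $\varphi(\alpha)$, which is therefore disjoint from $\varphi(\beta)$. The same reasoning applies to $\varphi^{-1}$. Theorem~\ref{thm:cc} now provides a homeomorphism $h$ inducing $\varphi$. By \eqref{eq:equiv}, $\Phi(g)$ and $hgh^{-1}$ act in the same way on curves, so they are equal by Theorem~\ref{thm:alex}.
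\end{proof}

\section{Isomorphisms between modular groups}\label{sec:iso}

Before combining the two ingredients, we must rule out targets to which they do not apply. For surfaces with ideal boundary we do this by counting conjugates, as in \cite[\S4]{BDR}.

\begin{lemma}\label{lem:kind}
Let $S$ have infinite type. If a finite-index subgroup $H\le\Mod(Y)$ is isomorphic to an ample subgroup $G\le\Map^+(S)$, then $Y$ is of the first kind and of infinite type.
\end{lemma}

\begin{proof}
The group $G$ contains a free abelian subgroup of infinite rank. The mapping class group of a finite-area surface does not \cite{BLM}. So it suffices to show that $Y=\HH^2/\Gamma$ is of the first kind. There are only countably many curves, so powers of twists have countable conjugacy classes in $G$. Hence only the identity of $H$ commutes with all elements whose conjugacy class in $H$ is countable.

Suppose that the complement $\Omega$ of the limit set in the circle is nonempty, and let $\partial Y=\Omega/\Gamma$ be the ideal boundary. Given $p\in\partial Y$, choose a smooth flow on $Y\cup\partial Y$ that moves $p$ and is compactly supported in a small half-disk around $p$. It defines a homomorphism $t\mapsto b_t$ from $\R$ to $\Mod(Y)$. The image lies in $H$, since $\R$ has no proper finite-index subgroup. If $g\in H$ moves $p$, take the half-disk to miss $g(p)$. Then $b_tgb_t^{-1}$ sends $b_t(p)$ to $g(p)$, so these conjugates are all distinct. Consequently, every $g\in H$ with countable conjugacy class acts trivially on $\partial Y$.

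Fix one such flow, and let $g$ act trivially on $\partial Y$. A lift $\tilde g$ to the circle agrees on each component of $\Omega$ with an element of $\Gamma$. The map $b_1$ has a lift $\tilde b$ that commutes with $\Gamma$, preserves each component of $\Omega$, and fixes the limit set pointwise. So $\tilde g$ and $\tilde b$ commute on the whole circle. An element of $\Mod(Y)$ is determined by the boundary values of a lift \cite[Chapter 6]{Hub}, so $g$ commutes with $b_1$. As $b_1\ne1$, this contradicts the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Dehn twists are quasiconformal. So if a surface is of infinite type and of the first kind, every finite-index subgroup of its modular group is ample. This applies to $X$, and by Lemma~\ref{lem:kind} it applies to $Y$ as well. Now use Theorem~\ref{thm:ample}.
\end{proof}

The next proposition is where infinite products of twists are used.

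\begin{proposition}\label{prop:lengths}
Let $X$ and $Y$ be structures of the first kind on $S$. If $\Mod(X)\cap\Mod(Y)$ has finite index in both groups, then $X$ and $Y$ have comparable short curves.
\end{proposition}

\begin{proof}
Suppose not. After exchanging $X$ and $Y$ if necessary, there are $L$ and distinct curves $\alpha_i$ with $\ell_X(\alpha_i)\le L$ such that $\ell_Y(\alpha_i)/\ell_X(\alpha_i)$ tends to $0$ or to $\infty$. In the first case $\ell_Y(\alpha_i)$ is also bounded, so after one more exchange we may assume that the ratio tends to $\infty$. The $X$--geodesics $\alpha_i$ leave every compact set, and we pass to a subsequence in which they are disjoint. Set
\[\tau=\prod_iT_{\alpha_i}^{t_i},\qquad t_i=\lceil1/\ell_X(\alpha_i)\rceil .\]
Then $t_i\ell_X(\alpha_i)\le1+L$, so $\tau\in\Mod(X)$ by Lemma~\ref{lem:twist}. Some power $\tau^m$ with $m\ge1$ lies in $\Mod(Y)$. The same lemma now bounds $mt_i\ell_Y(\alpha_i)\ge\ell_Y(\alpha_i)/\ell_X(\alpha_i)$, a contradiction.
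\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:general}(a) and Lemma~\ref{lem:kind}, $Y$ is of the first kind and $\Phi$ is conjugation by a homeomorphism $h\colon X\to Y$. Pull the metric of $Y$ back by $h$ to get a second structure $Y'$ on the surface underlying $X$. Then $G$ has finite index in both $\Mod(X)$ and $\Mod(Y')$. By Proposition~\ref{prop:lengths} and Theorem~\ref{thm:qc}, the identity is isotopic to $q'\tau$, where $q'\colon X\to Y'$ is quasiconformal and $\tau$ is a multitwist about geodesics shorter than $\varepsilon$. So $h$ is isotopic to $q\tau$, with $q=hq'\colon X\to Y$ quasiconformal. Conversely, any quasiconformal homeomorphism $X\to Y$ conjugates $\Mod(X)$ onto $\Mod(Y)$.
\end{proof}

We can now compute automorphism groups. Let $X$ be as in Theorem~\ref{thm:main}. Since $\Mod(X)$ has trivial centralizer, $\Aut(\Mod(X))$ is its normalizer in $\Map(X)$. The orientation-preserving elements give a subgroup $\Out^+(\Mod(X))$ of index at most two in $\Out(\Mod(X))$. The curves of length less than $1$ are disjoint, by the collar lemma. For an integer-valued function $t$ on curves that is supported on this family, put
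\[\tau_t=\prod_\gamma T_\gamma^{t(\gamma)},\qquad\|t\|=\sup_\gamma|t(\gamma)|\,\ell_X(\gamma).\]
We use the same formula for $\|\cdot\|$ on all functions on curves. Let $\mathcal Z$ be the group of those $t$ that are bounded on $\{\ell_X\ge\varepsilon\}$ for each $\varepsilon>0$ and satisfy $\|t\circ g-t\|<\infty$ for each $g\in\Mod(X)$.

\begin{proposition}\label{prop:out}
The map $t\mapsto\tau_t$ induces an isomorphism
\[\mathcal Z\big/\{t\in\mathcal Z:\|t\|<\infty\}\longrightarrow\Out^+(\Mod(X)).\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, every class in $\Out^+(\Mod(X))$ is represented by some $\tau_t$. By Lemma~\ref{lem:twist}, this class is trivial exactly when $\|t\|<\infty$. So we need only show that $\tau_t$ normalizes $\Mod(X)$ if and only if $t\in\mathcal Z$.

If $\tau_t$ normalizes $\Mod(X)$ and $0<\varepsilon<1$, then Theorem~\ref{thm:main} gives $t'$ supported on $\{\ell_X<\varepsilon\}$ with $\|t-t'\|<\infty$. So $t$ is bounded on $\{\ell_X\ge\varepsilon\}$. Now let $t$ be any function with this boundedness property for all $\varepsilon$, and let $g\in\Mod(X)$ be $K$--quasiconformal. Write $t=t_1+t_2$, where $t_1$ is the restriction of $t$ to $\{\ell_X<1/K\}$. Then $\|t_2\|$ and $\|t_2\circ g\|$ are finite, $\tau_{t_2}\in\Mod(X)$, and
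\[g^{-1}\tau_{t_1}g\,\tau_{t_1}^{-1}=\tau_{t_1\circ g-t_1}.\]
By Lemma~\ref{lem:twist}, we have $\tau_tg\tau_t^{-1}\in\Mod(X)$ if and only if $\|t\circ g-t\|<\infty$. This condition is unchanged when $t$ is replaced by $-t$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), take $\varepsilon$ smaller than the length of every closed geodesic. Theorem~\ref{thm:main} shows that every automorphism and every commensuration is conjugation by an element of $\Mod^\pm(X)$. This element is unique, since ample subgroups have trivial centralizer. Part (ii) is Proposition~\ref{prop:out}. For (iii), the surfaces are quasiconformally equivalent by Theorem~\ref{thm:main}. A quasiconformal homeomorphism of hyperbolic surfaces is a quasi-isometry, and each cover is quasi-isometric to its deck group.

For (iv), fix a pants decomposition $\{\gamma_n\}_{n\ge0}$. Given $\sigma\in\{0,1\}^\N$, let $X_\sigma$ be a structure in which $\gamma_n$ has length $\ell_n=1/(2n+2+\sigma_n)!$ and the isolated planar ends are cusps. Since the cuffs are bounded, $X_\sigma$ is complete and has bounded injectivity radius. By the collar lemma, the $\gamma_n$ are its only curves shorter than $1$. Ratios of distinct large factorials are large. Wolpert's inequality therefore shows that a quasiconformal map $X_\sigma\to X_{\sigma'}$ fixes $\gamma_n$, and forces $\sigma_n=\sigma'_n$, for all large $n$. So there are continuum many quasiconformal classes, and Theorem~\ref{thm:main} makes their modular groups incommensurable. Taking $\sigma'=\sigma$, we also see that every integer-valued function on $\{\gamma_n\}$ belongs to $\mathcal Z$. The functions that equal $\lceil\ell_n^{-2}\rceil$ on a set of indices and vanish elsewhere give uncountably many classes in Proposition~\ref{prop:out}.
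\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Given $\sigma\in\{0,1\}^\N$, put $L_n=(2n+2+\sigma_n)!$. Let $R_0$ be a geodesic pair of pants with all cuffs of length $L_0$. Inductively, let $c_n$ be one of the oldest boundary curves of $R_{n-1}$. Form $R_n$ by gluing to $c_n$ a pair of pants $P_n$ whose other two cuffs have length $L_n$. Every cuff is eventually used, so $X_\sigma=\bigcup R_n$ is homeomorphic to the sphere minus a Cantor set. Basmajian and \v Sari\'c \cite{BS} proved that, for any prescribed cuff lengths, the twist parameters can be chosen so that such a union of pants is complete. We make such a choice. Then $X_\sigma$ is of the first kind, because every point lies in a geodesic pair of pants and hence in the convex core.

We claim that a simple closed geodesic not contained in $R_{n-1}$ has length at least $L_n/2$. Let $m\ge n$ be least such that the geodesic lies in $R_m$. Either it is a cuff of length $L_m$, or it contains an essential simple arc in $P_m$ with both ends on $c_m$. Closing up that arc along $c_m$ gives a loop homotopic to a cuff of length $L_m$. So the arc has length at least $L_m-L_{m-1}\ge L_m/2$, which proves the claim.

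Let $\Pi_n$ be the set of the $2n+3$ cuffs in $R_n$. They have length at most $L_n$. The surface $R_n$ is a sphere with $n+3$ holes, so $2n+3$ is the largest size of a family of disjoint curves in it, boundary curves included.

Suppose that $f\colon X_\sigma\to X_{\sigma'}$ is $K$--quasiconformal, and use primes for the objects in $X_{\sigma'}$. The family $f(\Pi_n)$ is too large to fit in $R'_{n-1}$, so the claim gives $L'_n\le2KL_n$. By symmetry $L_n\le2KL_n'$. Hence $\sigma_n=\sigma_n'$ for large $n$, and the $X_\sigma$ fall into continuum many quasiconformal classes.

Finally, let $f\in\Mod(X_\sigma)$ be $K$--quasiconformal, and choose $N$ with $2KL_n<L_{n+1}$ for all $n\ge N$. For such $n$, the claim puts $f(\Pi_n)$ inside $R_n$. By its size, this family consists of $\partial R_n$ and a pants decomposition of $R_n$. So $f$ preserves $R_n$ up to isotopy. It follows that $f$ preserves $P_n$ and $c_n$ for all $n>N$, and hence each boundary curve of these pants and of $R_N$. Thus $f=g\tau$, where $g$ is supported in $R_N$ and $\tau$ is a multitwist about the curves $c_n$. Compactly supported classes are quasiconformal, so $\tau\in\Mod(X_\sigma)$. The lengths of the $c_n$ tend to infinity, and Lemma~\ref{lem:twist} shows that $\tau$ is a finite product. Therefore $\Mod(X_\sigma)$ is exactly the group of compactly supported mapping classes.
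\end{proof}

\end{document}
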